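\documentclass[a4paper,10pt,twoside]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\def\bbF{\mathbb{F}}\def\bbP{\mathbb{P}}\def\bbQ{\mathbb{Q}}
\def\bbT{\mathbb{T}}\def\bbZ{\mathbb{Z}}
\def\cA{\mathcal{A}}\def\cH{\mathcal{H}}\def\cM{\mathcal{M}}\def\cO{\mathcal{O}}
\newcommand{\Iw}{I^{(1)}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\unr}{unr}
\DeclareMathOperator{\wt}{wt}

\newtheorem{counter*}[subsubsection]{$\!\!$}
\newenvironment{Prop*}{\begin{counter*} {\bf Proposition.}}{\end{counter*}}
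\newenvironment{Lem*}{\begin{counter*} {\bf Lemma.}}{\end{counter*}}
\newenvironment{Cor*}{\begin{counter*} {\bf Corollary.}}{\end{counter*}}
\newenvironment{Th*}{\begin{counter*} {\bf Theorem.}}{\end{counter*}}
\newenvironment{Rem*}{\begin{counter*} \rm {\bf Remark.}}{\end{counter*}}
\newenvironment{Pt*}{\begin{counter*} \rm}{\end{counter*}}

\title{\textbf{Bernstein weights and the semisimple mod $p$ Langlands
correspondence in families for $GL_2(\bbQ_p)$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $p\geq 5$ and let $\cH$ be the mod $p$ pro-$p$-Iwahori Hecke algebra of $GL_2(\bbQ_p)$. P\'epin and Schmidt proved that, once a central character is fixed, the spectrum of the center of $\cH$ maps to the Emerton-Gee curve in such a way that the direct image of the antispherical module interpolates Breuil's semisimple correspondence. We give a short proof of their theorem. It rests on the fact that a finite-dimensional $\cH$-module is determined, up to semisimplification, by its weights under the Bernstein subalgebra. All central characters are treated at once, and neither the theory of blocks nor the classification of simple Hecke modules is needed.
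\end{abstract}

\tableofcontents

\section*{Introduction}

Let $p\geq 5$ be a prime, $k:=\overline{\bbF}_p$, $G:=GL_2(\bbQ_p)$ and $K:=GL_2(\bbZ_p)$. Let $\Iw\subset K$ consist of the matrices which are upper unipotent modulo $p$, and let $\cH=\cH^{(1)}_{\overline{\bbF}_p}$ be the Hecke algebra of $(G,\Iw)$ over $k$. By work of Vign\'eras \cite{V04,V05}, the center $Z$ of $\cH$ is the ring of invariants of the Weyl group $W_0$ in a commutative subalgebra $\cA\subset\cH$, the Bernstein subalgebra. In \cite{PS1}, P\'epin and Schmidt identify $\Spec\cA$ with the special fibre $V=V^{(1)}_{\widehat{\mathbf T},0}$ of the extended Vinberg monoid of the dual torus. We treat the resulting Satake isomorphism $\mathscr S^{(1)}_{\overline{\bbF}_p}:Z\simeq\cO(V/W_0)$ as an identification. They also extend the regular representation of $\cA$ to an $\cH$-module $\cM=\cM^{(1)}_{\overline{\bbF}_p}$, the \emph{antispherical module}.\footnote{It is called the spherical module in the 2021 version of \cite{PS1}, to which our references point.} Its Satake parameter $S(\cM)$ is the quasi-coherent sheaf on $V/W_0$ attached to the $Z$-module $\cM$.

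\vskip5pt

Fix a smooth character $\zeta:\bbQ_p^\times\to k^\times$ of the center of $G$. On the Hecke side, it cuts out a closed subscheme $(V/W_0)_\zeta\subset V/W_0$. On the Galois side, it determines the Emerton-Gee curve $X_\zeta$. This is a chain of projective lines whose $k$-points $x$ correspond to the semisimple continuous representations $\rho_x:\Gal(\overline{\bbQ}_p/\bbQ_p)\to GL_2(k)$ of determinant $\omega\zeta$, where $\omega$ is the mod $p$ cyclotomic character. Write $\rho\mapsto\pi(\rho)$ for Breuil's semisimple correspondence. The purpose of this note is to give a simple proof of the main theorem of \cite{PS2} (cf. \ref{main}).

\vskip5pt

{\bf Theorem} (P\'epin-Schmidt){\bf .} {\it There is a morphism of $k$-schemes
$$L_\zeta:(V/W_0)_\zeta\longrightarrow X_\zeta$$
such that, for every $x\in X_\zeta(k)$, there are isomorphisms of $\cH$-modules
$$
\Big(\big(L_{\zeta*}S(\cM)|_{(V/W_0)_\zeta}\big)\otimes_{\cO_{X_\zeta}}k(x)\Big)^{\sss}
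=\big(\cM\otimes_Z\cO_{L_\zeta^{-1}(x)}\big)^{\sss}\cong\pi(\rho_x)^{\Iw}.
$$}

In \cite{PS2} the map $L_\zeta$ is first defined on points, by combining three classifications: that of the fibres of $\cM$ \cite{PS1}, Vign\'eras' bijection between simple $\cH$-modules and irreducible representations \cite{V04}, and Pa\v{s}k\={u}nas' description of the blocks \cite{Pas13}. Each of them is checked against twisting, which leaves one even and one odd character $\zeta$. For each of these two, the interpolation property and the algebraicity of the map are verified on the interior and the exterior components in turn. The later version \cite{PS3} is also organized around these two cases. The morphism has since been constructed for other local fields \cite{PS4}; for further developments see \cite{S26,D26}.

\vskip5pt

The proof below uses none of the three classifications, no reduction to special $\zeta$, and no formula for the action of $\cH$ on $\cM$. It compares Hecke modules through their restrictions to $\cA$. Three commutation relations show that this restriction determines the semisimplification (\ref{weights}). Since $\cM|_{\cA}=\cA$, the weights of a fibre of $\cM$ are just the points of a fibre of $V\to V/W_0$. On the other side, $\pi(\rho)$ is built from the cokernels of the operators $T-\lambda$ on compact inductions, and the formula defining $T$ exhibits a weight vector in each cokernel, supersingular or not. The morphism $L_\zeta$ is then the identity in terms of the parameter $\lambda$.

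Besides the definitions of the objects in the theorem, which include Vign\'eras' description of $\cA$ and $Z$, we use two results. They are the theorems of Barthel-Livn\'e and of Breuil on the cokernel of $T-\lambda$, stated in \ref{inputs}. Both underlie the definition of $\pi(\rho)$, and the proof in \cite{PS2} relies on them as well.

\vskip5pt

Several ingredients have antecedents. Modules induced from characters of $\cA$ are Vign\'eras' standard modules \cite{V04,V05}. Corollary \ref{weights} is the analogue, at $q=0$, of the classical linear independence of formal characters for affine Hecke algebras of type $A$ \cite[\S5.3]{K05}. The link between $T$ and $\cA$ is established for all split groups by Ollivier \cite{O14}. Finally, the coordinate expressions $\lambda$ and $\lambda+\lambda^{-1}$ for $L_\zeta$, which are our starting point, are obtained in \cite[1.4.2, 1.5.2]{PS2}; explicit constructions of this kind are also found in \cite{PS4} and \cite[\S2.5]{DEG}. What we contribute is the comparison with Breuil's correspondence by means of weights.

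\section{The semisimple Langlands correspondence through weights}

The notation of the introduction remains in force. Characters of $\bbQ_p^\times$ and of $\Gal(\overline{\bbQ}_p/\bbQ_p)$ are identified by class field theory, with $p$ corresponding to a geometric Frobenius. Thus $\omega(p)=1$, and $\omega$ is reduction modulo $p$ on $\bbZ_p^\times$. The unramified character with value $\lambda$ at $p$ is $\unr(\lambda)$. We write once and for all
$$\zeta=\omega^n\unr(\nu^{-2}),\qquad n\in J:=\bbZ/(p-1)\bbZ,\quad \nu\in k^\times .$$
For $a\in J$ we put
$$a^*:=n-a,\qquad a':=n+1-a,\qquad \eta_a:=\omega^a\unr(\nu^{-1}),$$
and we let $r(a)\in\{0,\dots,p-2\}$ be the representative of $n-2a$. So $\omega^{r(a)}\eta_a^2=\zeta$. Note that $a=a^*$ means $r(a)=0$, and that $a=a'$ means $r(a)=p-2$.

\subsection{Mod $p$ Satake parameters and weights}

\begin{Pt*}\label{hecke}
Let $\tilde b\in\bbZ_p$ be the Teichm\"uller lift of $b\in\bbF_p$. By means of these lifts, view the diagonal torus $\bbT$ of $GL_2(\bbF_p)$ as a subgroup of $K$. Put
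$$s:=\mat0110,\qquad u:=\mat0{p^{-1}}10,\qquad t^s:=sts\quad(t\in\bbT).$$
Denote by $t$, $U$, $S\in\cH$ the characteristic functions of the double cosets of $t$, $u$, $s$. They act on the left on the $\Iw$-invariants of a smooth representation: $t$ and $U$ act as the group elements $t$ and $u$, and $S$ acts as $\sum_{b\in\bbF_p}\left(\begin{smallmatrix}1&\tilde b\\0&1\end{smallmatrix}\right)s$.

We recall the structure of $\cH$ from \cite{V04,V05}; see also \cite[\S2]{PS1}. It is generated by $\bbT$, $S$ and $U^{\pm1}$. The elements $U^2$ and $c:=\sum_{t\in\bbT,\,\det t=-1}t$ are central, and $tU=Ut^s$, $tS=St^s$, $S^2=cS$. Put\footnote{These are the elements $X,Y$ of \cite{PS1}. If the reflection is lifted to a matrix of determinant $1$, then $c$ becomes the sum over $\det t=1$, and $E_1,E_2$ are multiplied by elements of $\bbT$. This affects neither $\cA$ nor the action of $W_0$.}
$$E_1:=U(S-c),\qquad E_2:=SU.$$
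The Bernstein subalgebra is the commutative algebra
$$\cA=k[\bbT][E_1,E_2,U^{\pm2}]/(E_1E_2),$$
and $Z=\cA^{W_0}$, where the non-trivial element of $W_0$ acts by $t\mapsto t^s$, $E_1\leftrightarrow E_2$, $U^2\mapsto U^2$. The only property of $\cM$ that we use is part of its definition \cite[Thm. A(i)]{PS1}: \emph{it is an $\cH$-module whose restriction to $\cA$ is free of rank one.}
\end{Pt*}

\begin{Pt*}\label{V}
A \emph{weight} is a $k$-point of $V=\Spec\cA$. We write it as $w=(\chi,x_1,x_2,z)$, where $\chi$ is a character of $\bbT$ and $x_1,x_2,z$ are the values of $E_1,E_2,U^2$. So $x_1x_2=0$ and $z\neq0$. Its $W_0$-conjugate is $w^s=(\chi^s,x_2,x_1,z)$. For a finite-dimensional $\cH$-module $N$, let $\wt(N)$ be the sum of the Jordan-H\"older factors of $N|_{\cA}$, taken in the free abelian group on $V(k)$.

Let $V_\chi=\Spec k[x_1,x_2,z^{\pm1}]/(x_1x_2)$ be the connected component of $V$ indexed by $\chi$. If $\chi\neq\chi^s$, then $V_\chi$ and $V_{\chi^s}$ map isomorphically onto one and the same component of $V/W_0$. If $\chi=\chi^s$, then $\cO(V_\chi)^{W_0}=k[x_1+x_2,z^{\pm1}]$, and $1,x_1$ is a basis of $\cO(V_\chi)$ over this ring. Hence $\cA$, and with it $\cM$, is free of rank $2$ over $Z$.

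If $v\in(V/W_0)(k)$ is the image of $w$, the $\cA$-module $\cM_v:=\cM\otimes_Zk(v)$ is therefore the ring of a scheme of length $2$ with underlying set $\{w,w^s\}$. Thus
\begin{equation}\label{wtM}
\wt(\cM_v)=[w]+[w^s].
\end{equation}
\end{Pt*}

\begin{Lem*}\label{cyclic}
Let $e\neq0$ be a vector in an $\cH$-module, on which $\cA$ acts through $w=(\chi,x_1,x_2,z)$.
\begin{itemize}
\item[(i)] One has $\cH e=ke+kUe$. If this space has dimension $2$, then $\wt(\cH e)=[w]+[w^s]$.
\item[(ii)] If it has dimension $1$, then $w$ determines the $\cH$-module $\cH e$ up to isomorphism, and
\begin{equation}\label{special}
\chi=\chi^s\quad\text{and}\quad(x_1-x_2)^2=z.
\end{equation}
\end{itemize}
\end{Lem*}

\begin{proof}
As $c$ and $U^2$ are central, we have
$$tU=Ut^s,\qquad E_1U=UE_2-cU^2,\qquad E_2U=UE_1+cU^2.$$
Since $cU^2\in\cA$, it follows that $ke+kUe$ is stable under $\cA$, and that $\cA$ acts on its quotient by $ke$ through $w^s$. This space is also stable under $U^{\pm1}$, because $U^2e=ze$, and hence under $S=E_2U^{-1}$. This gives (i).

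In (ii), $U$ acts by a scalar $\mu$ with $\mu^2=z\neq0$. The relations above yield $\chi=\chi^s$ and $x_2-x_1=\chi(c)\mu$. So $\chi=\det^i$ for some $i$, and $\chi(c)=(p-1)(-1)^i=\pm1$. This proves \eqref{special}. It also shows that $w$ determines $\mu$, and therefore the action of $S=E_2U^{-1}$.
\end{proof}

\begin{Cor*}\label{weights}
Two finite-dimensional $\cH$-modules $N,N'$ with $\wt(N)=\wt(N')$ have isomorphic semisimplifications.
\end{Cor*}

\begin{proof}
As $\wt$ is additive in exact sequences, it suffices to show that two finite-dimensional simple modules with a weight $w$ in common are isomorphic. Since $\cA$ is commutative, each contains an eigenvector of weight $w$. So both are quotients of $\cH\otimes_{\cA,w}k$, which has dimension at most $2$ by \ref{cyclic}(i). If one of them has dimension $2$, then $\cH\otimes_{\cA,w}k$ is simple and both are isomorphic to it. Otherwise \ref{cyclic}(ii) applies.
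\end{proof}

\begin{Pt*}\label{lines}
By definition \cite[1.1.7]{PS2}, the subscheme $(V/W_0)_\zeta$ is given by the equation $z=\zeta(p^{-1})=\nu^2$ in the union of those components for which $\chi$ restricts to $\omega^n$ on the scalar matrices. These $\chi$ are the characters
$$\chi_a:=\omega^a\otimes\omega^{n-a}\qquad(a\in J),$$
and $\chi_a^s=\chi_{a^*}$. For $(a,\lambda)\in J\times k$, set
$$w_{a,\lambda}:=(\chi_a,\nu\lambda,0,\nu^2),$$
and let $v_{a,\lambda}$ be its image in $(V/W_0)_\zeta$. By \ref{V}, for fixed $a$ these points form an affine line $C_a$ with coordinate $\lambda$. The connected components of $(V/W_0)_\zeta$ are the lines $C_a$ with $a=a^*$, and the unions
$$C_a\cup C_{a^*}\simeq\Spec k[x_1,x_2]/(x_1x_2)\qquad(a\neq a^*),$$
in which the two lines cross at $v_{a,0}=v_{a^*,0}$.
\end{Pt*}

\subsection{Mod $p$ Langlands parameters of determinant $\omega\zeta$}

\begin{Pt*}\label{galois}
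Let $\omega_2$ be a fundamental character of level $2$. For $0\leq r\leq p-1$, let $\ind(\omega_2^{r+1})$ be the irreducible representation with determinant $\omega^{r+1}$ and inertial characters $\omega_2^{r+1}$, $\omega_2^{p(r+1)}$. For $(a,\lambda)\in J\times k$ and $r=r(a)$, set
$$
\rho_{a,\lambda}:=
\begin{cases}
\big(\unr(\lambda)\omega^{r+1}\oplus\unr(\lambda^{-1})\big)\otimes\eta_a&\text{if }\lambda\neq0,\\
\ind(\omega_2^{r+1})\otimes\eta_a&\text{if }\lambda=0.
\end{cases}
$$
This is the usual list of the two-dimensional semisimple representations of determinant $\omega\zeta$, cf. \cite[\S4.2]{Br03a}. Its only repetitions are
\begin{equation}\label{repetitions}
\rho_{a,\lambda}\cong\rho_{a',\lambda^{-1}}\quad(\lambda\neq0),\qquad\qquad\rho_{a,0}\cong\rho_{a^*,0}.
\end{equation}
The first exchanges the two summands, and the second exchanges the two inertial characters when $a\neq a^*$. The value $r=p-1$ is not needed, since $\ind(\omega_2^p)\cong\ind(\omega_2)$.
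\end{Pt*}

\begin{Pt*}\label{curve}
The curve $X_\zeta$ arranges this list as follows. It is reduced and projective, and has one irreducible component $P_a=P_{a'}\simeq\bbP^1$ for each subset $\{a,a'\}\subset J$. Let $x_{a,\lambda}$ be the point corresponding to $\rho_{a,\lambda}$.
\begin{itemize}
\item If $a\neq a'$, then $P_a$ has a coordinate $y_a=y_{a'}^{-1}$, and $x_{a,\lambda}$ is the point $y_a=\lambda$.
\item If $a=a'$, then $P_a$ has a coordinate $\tau$, and $x_{a,\lambda}$ is the point $\tau=\lambda+\lambda^{-1}$, which means $\tau=\infty$ for $\lambda=0$.
\item If $a\neq a^*$, the distinct components $P_a$ and $P_{a^*}$ cross in an ordinary double point at $x_{a,0}=x_{a^*,0}$. There are no other singular points.
\end{itemize}
This is the curve described in \cite[1.2.2--1.2.4]{PS2}, with the coordinates of \cite[1.4.1, 1.5.1]{PS2}; see also \cite[\S2.5]{DEG}. In the labelling by Serre weights, $P_a$ is the component whose label contains $\Sym^{r(a)}\otimes\det^a$.
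\end{Pt*}

\subsection{The correspondence in families}

\begin{Pt*}\label{breuil}
For $0\leq r\leq p-2$, regard $\Sym^rk^2$ as a representation of $K\bbQ_p^\times$ on which the scalar matrix $p$ acts trivially. Let $T$ be the Hecke operator of Barthel-Livn\'e on its compact induction. For $\lambda\in k$ and a smooth character $\eta$ of $\bbQ_p^\times$, put
$$\pi(r,\lambda,\eta):=\Big(\big(\cInd_{K\bbQ_p^\times}^G\Sym^rk^2\big)/(T-\lambda)\Big)\otimes(\eta\circ\det).$$
By definition \cite[D\'ef. 1.1]{Br03b}, Breuil's correspondence sends $\ind(\omega_2^{r+1})\otimes\eta$ to the irreducible representation $\pi(r,0,\eta)$, and it sends $(\unr(\lambda)\omega^{r+1}\oplus\unr(\lambda^{-1}))\otimes\eta$ to
$$\pi(r,\lambda,\eta)^{\sss}\oplus\pi(r',\lambda^{-1},\omega^{r+1}\eta)^{\sss},$$
where $r'\in\{0,\dots,p-2\}$ is congruent to $p-3-r$ modulo $p-1$.

Set $\pi_{a,\lambda}:=\pi(r(a),\lambda,\eta_a)$. For $r=r(a)$ we have $a'=a+r+1$, so that $\omega^{r+1}\eta_a=\eta_{a'}$ and $r'=r(a')$. The definition thus reads
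\begin{equation}\label{LLC}
\pi(\rho_{a,\lambda})=
\begin{cases}
\pi_{a,\lambda}^{\sss}\oplus\pi_{a',\lambda^{-1}}^{\sss}&\text{if }\lambda\neq0,\\
\pi_{a,0}^{\sss}&\text{if }\lambda=0.
\end{cases}
\end{equation}
\end{Pt*}

\begin{Th*}\label{main}
The rule $v_{a,\lambda}\mapsto x_{a,\lambda}$ defines a morphism $L_\zeta:(V/W_0)_\zeta\to X_\zeta$ of $k$-schemes. For every $x\in X_\zeta(k)$ one has, as $\cH$-modules,
$$\big(L_{\zeta*}S(\cM)|_{(V/W_0)_\zeta}\big)\otimes_{\cO_{X_\zeta}}k(x)=\cM\otimes_Z\cO_{L_\zeta^{-1}(x)}$$
and
$$\big(\cM\otimes_Z\cO_{L_\zeta^{-1}(x)}\big)^{\sss}\cong\pi(\rho_x)^{\Iw}.$$
\end{Th*}

We deduce this from two propositions, which are proved in \ref{secL} and \ref{secI} respectively.

\begin{Prop*}\label{propL}
The rule $v_{a,\lambda}\mapsto x_{a,\lambda}$ defines a morphism $L_\zeta$. Its scheme-theoretic fibre at $x_{a,\lambda}$ is finite, with associated cycle $[v_{a,\lambda}]+[v_{a',\lambda^{-1}}]$ if $\lambda\neq0$, and $[v_{a,0}]$ if $\lambda=0$.
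\end{Prop*}

\begin{Prop*}\label{propI}
For every $(a,\lambda)\in J\times k$, one has $(\cM_{v_{a,\lambda}})^{\sss}\cong(\pi_{a,\lambda}^{\sss})^{\Iw}$ as $\cH$-modules.
\end{Prop*}

\begin{proof}[Proof of Theorem \ref{main}]
The source of $L_\zeta$ is affine and its target is separated, so $L_\zeta$ is an affine morphism. Hence $L_{\zeta*}$ commutes with arbitrary base change, which is the first identity. It is $\cH$-linear by functoriality.

Choose a composition series of the $Z$-module $\cO_{L_\zeta^{-1}(x)}$. Since $\cM$ is free over $Z$, it induces a filtration of $\cM\otimes_Z\cO_{L_\zeta^{-1}(x)}$ by $\cH$-submodules. The graded pieces are the $\cM_v$, where $v$ runs through the points of the fibre, counted with multiplicity. By \ref{propL}, these points have the same indices as the summands of $\pi(\rho_x)$ in \eqref{LLC}. Now apply \ref{propI} to each summand.
\end{proof}

\subsection{The morphism $L_\zeta$ and its fibres}\label{secL}

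\begin{proof}[Proof of Proposition \ref{propL}]
By \ref{curve}, the rule is given on $C_a$ by a morphism $C_a\to P_a$, namely
\begin{equation}\label{formulas}
y_a=\lambda\quad\text{if }a\neq a',\qquad\qquad\tau=(\lambda^2+1:\lambda)\quad\text{if }a=a'.
\end{equation}
For $a\neq a^*$, the morphisms on $C_a$ and $C_{a^*}$ agree at the origin. They glue, because $k[x_1,x_2]/(x_1x_2)=k[x_1]\times_kk[x_2]$. This defines $L_\zeta$ on every component listed in \ref{lines}. By \eqref{repetitions} the fibres have the stated points, and it remains to find the multiplicities.

Let $\lambda\neq0$. If $a\neq a'$, the two points are distinct and $L_\zeta$ is a local isomorphism at each of them. If $a=a'$, the fibre is the subscheme of $C_a=\Spec k[\Lambda]$ defined by
$$\Lambda^2-(\lambda+\lambda^{-1})\Lambda+1=(\Lambda-\lambda)(\Lambda-\lambda^{-1}).$$
In both cases the cycle is $[v_{a,\lambda}]+[v_{a',\lambda^{-1}}]$.

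Consider finally $x_{a,0}$. The local parameter $y_a$, resp. $\tau^{-1}$, of $P_a$ at this point pulls back to $\Lambda$, resp. $\Lambda/(1+\Lambda^2)$. So $C_a\to P_a$ is bijective on tangent lines at the origin, and the same holds for $a^*$. The tangent space at an ordinary double point is the direct sum of the tangent lines to the two branches. Hence $L_\zeta$ is injective on the tangent space at $v_{a,0}$, whether or not $a=a^*$, and the fibre is a reduced point.
\end{proof}

\subsection{The weights of the $\Iw$-invariants}\label{secI}

\begin{Pt*}\label{inputs}
Let $0\leq r\leq p-2$, and let $\mathsf x,\mathsf y$ be the standard basis of $k^2$. Let $f\in\cInd_{K\bbQ_p^\times}^G\Sym^rk^2$ be the function supported on $K\bbQ_p^\times$ with value $\mathsf x^r$ at the identity. It generates the compact induction, it is fixed by $\Iw$, and $\bbT$ acts on it through $\omega^r\otimes1$. If $r=0$, it is fixed by $K$. The operator $T$ is the $G$-endomorphism given by
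\begin{equation}\label{T}
Tf=\sum_{b\in\bbF_p}\mat p{\tilde b}01f+\delta_{r,0}\mat100pf,
\end{equation}
cf. \cite[\S2]{Br03a}. We use the following two theorems.
\begin{itemize}
\item[(BL)] \cite[Thm. 30]{BL94}, \cite{BL95}. If $\lambda\neq0$ and $(r,\lambda)\neq(0,\pm1)$, then $\pi(r,\lambda,\eta)$ is irreducible, and is induced from a smooth character of the Borel subgroup. The representation $\pi(0,\pm1,\eta)$ has length $2$; its constituents are a character and a twist of $\St:=C^\infty(\bbP^1(\bbQ_p),k)/k$.
\item[(Br)] \cite[Thm. 1.1, Thm. 3.2.4]{Br03a}. The representation $\pi(r,0,\eta)$ is irreducible, and its space of $\Iw$-invariants has dimension $2$.
\end{itemize}
\end{Pt*}

The next lemma is standard; we include its proof for completeness.

\begin{Lem*}\label{dim}
If $(r,\lambda)\neq(0,\pm1)$, then $\pi(r,\lambda,\eta)^{\Iw}$ has dimension $2$. Each constituent of $\pi(0,\pm1,\eta)$ has a one-dimensional space of $\Iw$-invariants.
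\end{Lem*}

\begin{proof}
The group $\Iw$ has two orbits on $\bbP^1(\bbQ_p)$, and smooth $k$-valued characters of pro-$p$ groups are trivial. This settles the induced representations and the characters. By (BL) and (Br), only $\St$ remains. Suppose that the class of $\varphi\in C^\infty(\bbP^1(\bbQ_p),k)$ is invariant. For $g\in\Iw$ the function $g\varphi-\varphi$ is constant. It vanishes if $g$ is upper or lower triangular, because $g$ then has a fixed point. Such elements generate $\Iw$, so $\varphi$ is invariant. Thus $\dim\St^{\Iw}=2-1=1$.
\end{proof}

\begin{Lem*}\label{vector}
Let $r=r(a)$, and let $e$ be the image of $uf$ in the space of $\pi_{a,\lambda}$. Then $e$ is a non-zero $\Iw$-invariant vector on which $\cA$ acts through $w_{a,\lambda}$.
\end{Lem*}

\begin{proof}
The vector $e$ is invariant because $u$ normalizes $\Iw$, and non-zero because it generates $\pi_{a,\lambda}\neq0$.

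We first compute in the compact induction. We have $\sum_{b\in\bbF_p}b^i=0$ for $0\leq i\leq p-2$, where $0^0=1$. Hence $\sum_b(b\mathsf x+\mathsf y)^r=0$ and $\sum_{b\neq0}b^r=-\delta_{r,0}$, that is,
$$Sf=0,\qquad cf=-\delta_{r,0}f.$$
The scalar matrix $p$ acts trivially, and $\diag(p,1)=p\,su$, $\diag(1,p)=p\,us$. So \eqref{T} becomes
$$Tf=SUf+\delta_{r,0}Uf=(S-c)Uf.$$
Therefore $E_1(Uf)=UTf=T(Uf)$ and $E_2(Uf)=U^2Sf=0$. The image of $uf=Uf$ in $\pi(r,\lambda,1)$ thus has weight $(1\otimes\omega^r,\lambda,0,1)$.

Twisting by $\eta_a\circ\det$ multiplies the action of the double coset of $g$ by $\eta_a(\det g)$. So $S$ and $c$ are multiplied by $(-1)^a$ and $U$ by $(-1)^a\nu$, hence $E_1$ and $E_2$ by $\nu$. The weight becomes $(\omega^a\otimes\omega^{r+a},\nu\lambda,0,\nu^2)=w_{a,\lambda}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propI}]
Write $r=r(a)$, $\pi=\pi_{a,\lambda}$, $w=w_{a,\lambda}$ and $N=(\pi^{\sss})^{\Iw}$, and let $e$ be as in \ref{vector}. By \eqref{wtM} and \ref{weights}, it suffices to prove that $N$ is semisimple and that $\wt(N)=[w]+[w^s]$. Observe that $w$, or equivalently $w^s$, satisfies \eqref{special} exactly when $(r,\lambda)=(0,\pm1)$.

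Suppose that $(r,\lambda)\neq(0,\pm1)$, so that $\pi=\pi^{\sss}$. Then $\cH e$ has dimension $2$ by \ref{cyclic}(ii), and so equals $N$ by \ref{dim}. By \ref{cyclic}(i), $\wt(N)=[w]+[w^s]$. By \ref{cyclic}(ii) again, $N$ has no submodule of dimension $1$, so it is simple.

Suppose that $(r,\lambda)=(0,\pm1)$, and let $0\to\pi_1\to\pi\to\pi_2\to0$ be exact with $\pi_1,\pi_2$ irreducible. By \ref{dim}, $N=\pi_1^{\Iw}\oplus\pi_2^{\Iw}$ is a sum of two one-dimensional modules, hence semisimple. The line $kUe$ is spanned by the image of $f$, so it is stable under $K$. If it were equal to $ke$, it would be stable under $u$ too. As $K$ and $u$ generate $G$, it would be all of $\pi$, which is absurd. Thus $\dim\cH e=2$. In the exact sequence
$$0\longrightarrow\pi_1^{\Iw}\longrightarrow\pi^{\Iw}\longrightarrow\pi_2^{\Iw}$$
the middle term must then be $\cH e$, and the last map must be onto. So $\wt(N)=\wt(\cH e)=[w]+[w^s]$.
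\end{proof}

The proof of Theorem \ref{main} is now complete.

\begin{Rem*}
The complements \cite[1.3.10, 1.3.12]{PS2} can be read off from the above. The morphism $L_\zeta$ is surjective and quasi-finite. By \eqref{formulas}, it is an open immersion on each connected component which contains no line $C_a$ with $a=a'$. Such lines exist only for odd $n$, and then there are two. On each of them, away from the origin, $L_\zeta$ is a finite flat double cover of the $\tau$-line, branched at $\tau=\pm2$.

The module $\cM_{v_{a,\lambda}}$ is simple unless $(r(a),\lambda)=(0,\pm1)$, and $r(a)=0$ forces $r(a')=p-3\neq0$. So $\pi(\rho_x)^{\Iw}$ is simple if $\rho_x$ is irreducible, has length $3$ at the points $x_{a,\pm1}$ with $a=a^*$, and has length $2$ elsewhere. At the points $x_{a,\pm1}$ with $a=a'$, it is the sum of two copies of $\cM_{v_{a,\pm1}}$.
\end{Rem*}

\begin{Rem*}
The interpolation property characterizes $L_\zeta$. Indeed, since $\cM$ is free over $Z$, it forces the fibre at $x$ to be, as a set, the support of the $Z$-module $\pi(\rho_x)^{\Iw}$. This determines the morphism on $k$-points, and $(V/W_0)_\zeta$ is reduced. Note also that the theorem holds, with the same proof, for every $\cH$-module which is free of rank one over $\cA$.
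\end{Rem*}

\end{document}
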